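\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheoremstyle{thm}{}{}{\itshape}{}{}{.}{.5em}{}
\newtheoremstyle{rem}{}{}{}{}{}{.}{.5em}{}
\theoremstyle{thm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{proposition}[theorem]{PROPOSITION}
\theoremstyle{rem}
\newtheorem{remark}[theorem]{REMARK}
\newtheorem{remarks}[theorem]{REMARKS}

\let\phi=\varphi
\let\epsilon=\varepsilon
\let\iso=\cong
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\BR}{BR}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

{\large\noindent KOSZUL BICOMPLEXES AND SHORT COMPLEXES OF FREE MODULES IN ARBITRARY GRADE\par}
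\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\mathcal F\overset\chi\to\mathcal G\overset\lambda\to\mathcal H$ be a complex of finite free modules over a noetherian ring. Ichim and Vetter computed the homology of the generalized Koszul complexes of $\Coker\chi\to\mathcal H$, below the grade of the maximal minors of $\lambda$, when the maximal minors of $\chi$ have the largest possible grade. We show that for arbitrary $\chi$ this homology depends only on the class of $\lambda$ in a Buchsbaum--Rim homology module, and we compute it when the class is zero. We also determine all pairs of grades, and all pairs of heights, of the two ideals of maximal minors. If both grades exceed the expected bound, the two ideals are equal.
\end{abstract}

\section{Introduction}

Consider a complex $\mathcal F\overset\chi\to\mathcal G\overset\lambda\to\mathcal H$ of free modules of ranks $m,n,l$ over a noetherian ring $R$. Let $I_\chi$ and $I_\lambda$ be the ideals of maximal minors, $g$ and $h$ their grades, and put $r=n-m$, $\rho=r-l$. We take up the two questions studied by Ichim and Vetter in [IV1]. Which pairs $(g,h)$ occur? And what is the homology of the generalized Koszul complexes $\mathcal C_{\bar\lambda}(t)$ of the induced map $\bar\lambda:\Coker\chi\to\mathcal H$?

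The main result on the second question, Theorem 6.10 of [IV1], assumes that $g$ has its largest value $r+1$. It expresses the homology in the degrees $0\le i<h$ by symmetric powers of $\Coker\chi^*$, and extends results of [BV] and [MNP]. For $g=r$, exact sequences and length formulas were obtained in [IV2].

We make no assumption on $g$. The map $\lambda$ has a class $[\lambda]$ with values in the first homology of the Buchsbaum--Rim complex of $\chi^*$, that is, in the syzygies of $\chi^*$ modulo those given by Cramer's rule. Theorem \ref{homology} says that in all degrees $i<h$ the homology depends only on $\chi$ and $[\lambda]$. It is the limit of a spectral sequence whose first page depends on $\chi$ alone. These spectral sequences all degenerate at the first page if and only if $[\lambda]=0$, and then there is a closed formula. If $g=r+1$, every class is zero. We thus recover Theorem 6.10 of [IV1], and we extend it to the exact range of degrees in which its formula persists (Corollary \ref{maximal}). For smaller $g$, no formula independent of $\lambda$ can hold in general.

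The first question is answered completely in Theorem \ref{pairs}. Apart from the classical bounds $g\le n-m+1$, $h\le n-l+1$, and the existence of a long enough regular sequence in $R$, the only condition is
$$
\min(g,h)\le\max(0,\rho+1)\qquad\text{or}\qquad g=h=\rho+2\ \text{ with $\rho$ even}.
$$
Its necessity, and examples for the second alternative, are due to [IV1]. We prove that there is no further restriction over any ring. We also prove the same classification for heights, with no Cohen--Macaulay, catenary or equidimensionality hypothesis. In the exceptional case $g=h=\rho+2$, the ideals $I_\chi$ and $I_\lambda$ were known to have the same radical, and to be equal if $\rho=0$, $l=1$ or $m=1$. Theorem \ref{HB} shows that they are always equal, and that for $\rho=2k>0$ the modules $\Coker\chi^*$ and $\Coker\lambda$ have isomorphic $k$th symmetric powers.

The Koszul bicomplexes are those of [IV1], which go back to [BV] and [HM]. That the homology is independent of $\lambda$ for $g=r+1$, $l=1$ was pointed out in [BV], Remark 6. Our explanation is an explicit isomorphism, modelled on the fact that norms act as zero on Tate cohomology. The parity of $\rho$ is familiar from monads on projective space: see Fl\o ystad [F] for linear monads, Mohan Kumar, Peterson and Rao [KPR] for arbitrary ones, and Majidi-Zolbanin [M] for regular local rings. For its appearance in the study of order ideals see [EHU]. In section 6 we adapt the use of exterior powers of a monad from [KPR].

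\section{Preliminaries}

Throughout, $R\ne0$ is noetherian and $1\le m,l\le n$. We do not require $\chi$ to be injective. The dual complex is written $H\overset\phi\to G\overset\psi\to F$, and
$$
M=\Coker\chi,\qquad C=\Coker\psi,\qquad C'=\Coker\lambda.
$$
By $I_u(\ )$ we denote the ideal of $u$-minors, and by $\Var(I)$ the set of primes containing $I$. The unit ideal has infinite grade and height. We use the theorem of Eagon and Northcott [EN]: a minimal prime of the ideal of maximal minors of an $a\times b$ matrix has height at most $|a-b|+1$.

The first proposition is a form of the acyclicity lemma.

\begin{proposition}\label{acyclic}
Let $L$ be a complex of finite free modules with $L^i=0$ for $i<0$. If $H^i(L)$ is supported in $\Var(I)$ for all $i<\tau$, then $H^i(L)=0$ for $i<\min(\tau,\grade I)$.
\end{proposition}

\begin{proof}
Suppose that $H^i(L)$ is the first nonzero homology and that $i<\tau$. Let $P\supset I$ be one of its associated primes. The cokernel of $L^{i-1}_P\to L^i_P$ has depth $0$ and projective dimension at most $i$. By the Auslander--Buchsbaum formula, $\grade I\le\depth R_P\le i$.
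\end{proof}

To treat grade and height together, let $\delta$ stand for either. Put $\delta_P=\depth R_P$ or $\delta_P=\dim R_P$ accordingly, so that $\delta(I)=\min_{P\supset I}\delta_P$. In both cases only finitely many $P\supset I$ have $\delta_P=\delta(I)$. Moreover a proper ideal with $\delta(I)\ge j$ contains elements $x_1,\dots,x_j$ such that $\delta(x_1,\dots,x_i)=i$ for all $i\le j$. The next statement belongs to the theory of basic elements ([EE], [B]); we prove the version we need.

\begin{proposition}\label{general}
Let $N\subset G$ be a submodule and $J$ an ideal such that $N_P$ is a direct summand of $G_P$ of rank $r$ whenever $P\not\supset J$. Then there is a sequence $y=y_1,\dots,y_l$ in $N$ with
$$
\delta(I_u(y))\ge\min(\delta(J),r-u+1),\qquad u=1,\dots,l.
$$
\end{proposition}

\begin{proof}
A system of $s\ge l$ generators of $N$ satisfies these inequalities for all $u\le s$. So it suffices to shorten such a sequence $y$, of length $s>1$, by one element. We look for $y'$ of the form $y'_i=y_i+a_iy_s$, $i<s$. For any choice of the $a_i$ one has $I_{u+1}(y)\subset I_u(y')$. Hence a prime $P\supset I_u(y')$ with $u<s$ and $\delta_P<\min(\delta(J),r-u+1)$ satisfies
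$$
P\supset I_{u+1}(y),\qquad \delta_P=r-u=\delta(I_{u+1}(y)).
$$
The primes with this last property, for some $u<s$, form a finite set which does not depend on the $a_i$. At each of them $y$ has rank less than $s$. It is enough to give $y'$ the same rank as $y$ at these primes.

Treat them one after another, in such an order that no earlier one is contained in a later one. If the rank of $y'$ at $P$ is too small, then, over the residue field of $P$, some $y'_i$ depends on the other elements of $y'$, while $y_s$ is not in their span. Add to $a_i$ an element which lies in all earlier primes but not in $P$. This corrects the rank at $P$ and changes nothing at the earlier primes.
\end{proof}

In sections 3 and 4 all objects carry two gradings, called {\it weight} and {\it degree}. The parity of a homogeneous element is that of weight plus degree. Tensor products and commutators $[\ ,\ ]$ obey the sign rule for this parity, and $\End$ denotes the algebra spanned by the homogeneous $R$-linear endomorphisms.

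\section{Generalized Koszul Complexes}

Give $\ext^aG$ weight $a$ and degree $0$. Choose a basis $f_1,\dots,f_m$ of $F$, write $\psi=\sum\psi_j\otimes f_j$, and let $\iota_j$ be the antiderivation of $\ext G$ which extends $\psi_j\in G^*$. Let $A$ be the exterior algebra on generators $\epsilon_1,\dots,\epsilon_m$ of weight $-1$ and degree $0$. It acts on $\ext G$ through $\epsilon_j\mapsto\iota_j$. Define $V=\bigoplus V_q$, with $V_q$ of degree $q$, by
$$
V_q=\begin{cases}
S_q(F),\ \text{of weight } q,&\text{if } q\ge0,\\
S_{-q-1}(F)^*,\ \text{of weight } q+1-m,&\text{if } q<0.
\end{cases}
$$
Then $V$ is the direct sum of the $S(F)$-modules $S(F)$ and $S(F)^*$ (graded dual). Let $\beta\in\End V$ be the identity $V_{-1}=R\to R=V_0$, extended by zero. The element
$$
\partial=\sum_j\epsilon_j\otimes f_j+\epsilon_1\cdots\epsilon_m\otimes\beta\ \in\ A\otimes\End V
$$
has weight $0$, degree $1$ and square zero. The weight $p$ part of $(\ext G\otimes V,\partial)$ is, up to signs, the generalized Koszul complex
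$$
\mathcal C_\psi(p):\quad\cdots\to\ext^{p+m+1}G\otimes F^*\to\ext^{p+m}G\to\ext^pG\to\ext^{p-1}G\otimes F\to\cdots
$$
of [IV1]. Here $\ext^pG$ has degree $0$. The same definition, applied to $\bar\lambda:M\to\mathcal H$ in place of $\psi$, gives $\mathcal C_{\bar\lambda}(t)$.

The complex $(A\otimes V,\partial)$ is obtained by splicing the Koszul complex of $f_1,\dots,f_m$ on $S(F)$ with its graded dual along their only homology. So it is exact. In each weight it is a bounded complex of finite free modules. Consequently there is an element
\begin{equation}\label{kappa}
\kappa\in\End A\otimes\End V\quad\text{of weight $0$ and degree $-1$ with}\quad\partial\kappa+\kappa\partial=1.
\end{equation}

The following facts are well known ([E], A2.6).

\begin{proposition}\label{columns}
The homology of $\mathcal C_\psi(p)$ is supported in $\Var(I_\chi)$, and
$$
H^q(\mathcal C_\psi(p))=0\quad\text{for}\quad q<g+\min(0,p-r-1).
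$$
For $p\ge0$ the last homology is $H^p(\mathcal C_\psi(p))=S_p(C)$, where $S_0(C)$ means $R/I_\chi$.
\end{proposition}

\begin{proof}
If $R$ is local and $I_\chi=R$, then $\ext G$ is a free $A$-module, so the complex is exact by (\ref{kappa}). There are no terms in degrees below $\min(0,p-r-1)$, and Proposition \ref{acyclic} gives the vanishing. The last assertion is read off from the last map.
\end{proof}

The submodule $Z=\iota_1\cdots\iota_m(\ext^{m+1}G)$ of $\Ker\psi$ is generated by the syzygies which come from Cramer's rule. We set
$$
\BR(\chi)=\Ker\psi/Z=H^0(\mathcal C_\psi(1)).
$$
The {\it class} $[\lambda]$ is the map $H\to\BR(\chi)$ induced by $\phi$. By Proposition \ref{columns}, $\BR(\chi)=0$ if $g\ge r+1$.

We need a particularly good null homotopy for the multiplication by a Cramer syzygy. Elements of $\ext G$ are identified with the corresponding left multiplications.

\begin{proposition}\label{homotopy}
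Let $w=v_0\wedge\dots\wedge v_m$ with $v_i\in G$, and $z=\iota_1\cdots\iota_m(w)$. There is an element $\sigma\in\End(\ext G)\otimes\End V$ of weight $1$ and degree $-1$ such that
\begin{enumerate}
\item[\rm(a)] $\partial\sigma-\sigma\partial=z$;
\item[\rm(b)] $z\sigma=0$ and $\sigma^2=0$;
\item[\rm(c)] $\sigma$ commutes with every $y\in\Ker\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal B=A\mathbf wA\iso A\otimes A$ be the free $A$-bimodule on a generator $\mathbf w$ of weight $m+1$ and degree $0$. Put
$$
\mathbf z=[\epsilon_1,[\epsilon_2,\dots[\epsilon_m,\mathbf w]\dots]].
$$
The operators $[\epsilon_j,\ ]$ anticommute and have square zero, so $[\epsilon_j,\mathbf z]=0$ for all $j$. Since $\mathbf z$ is odd, $\partial\mathbf z=-\mathbf z\partial$ in $\mathcal B\otimes\End V$.

The left action of $A$ on $\mathcal B$ extends to an action of $\End A$ on the first factor, which commutes with the right action of $A$. So $\kappa\mathbf z\in\mathcal B\otimes\End V$ is defined, and by (\ref{kappa})
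$$
\partial(\kappa\mathbf z)-(\kappa\mathbf z)\partial=(\partial\kappa+\kappa\partial)\mathbf z=\mathbf z.
$$
Consider the bimodule map $\mathcal B\to\End(\ext G)$ with $\mathbf w\mapsto w$. It sends $\mathbf z$ to $z$, because $[\iota_j,x]=\iota_j(x)$ for $x\in\ext G$. Let $\sigma$ be the image of $\kappa\mathbf z$. Then (a) holds.

By construction $\sigma$ is a sum of terms $(\iota_I\circ w\circ\iota_J)\otimes\theta$, where $\iota_I,\iota_J$ are products of distinct $\iota_j$. An element of $\Ker\psi$ commutes with $w$ and with each $\iota_j$ in the graded sense, and $\sigma$ is even. This proves (c). Every $\iota_J(w)$ is a combination of nonempty products of the $v_i$, so $w\wedge\iota_J(w)=0$. In particular $z\wedge w=0$, whence $z\sigma=0$. The Leibniz rule also gives $w\circ\iota_J\circ w=0$, whence $\sigma^2=0$.
\end{proof}

\section{Koszul Bicomplexes}

Fix $t\in\mathbb Z$. Let $\Pi$ be the set of integers $p$ with $p\le\rho-t$ or $p\ge r-t$. Let $e:\Pi\to\mathbb Z$ be the increasing bijection which maps the least nonnegative element of $\Pi$ to $0$. For $p\in\Pi$ put
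$$
W_p=\begin{cases}
S_{\rho-t-p}(\mathcal H)^*&\text{if } p\le\rho-t,\\
S_{p-r+t}(\mathcal H)&\text{if } p\ge r-t.
\end{cases}
$$
The terms of $\mathcal C_{\bar\lambda}(t)$ are the modules $W_p\otimes\ext^{r-p}M$. From now on we place this term in degree $e(p)$, which is the grading used in [IV1], Theorem 6.10. The homology in degree $i$ is denoted by $\tilde H^i$ or $\tilde H^i(\lambda)$. There are no terms in degrees greater than $r$.

Give $W_p$ weight $-p$ and degree $e(p)$, and set $W=\bigoplus W_p=S(\mathcal H)^*\oplus S(\mathcal H)$. Let $\gamma\in\End W$ be the identity $W_{\rho-t}\to W_{r-t}$, extended by zero. Choose a basis $b_1,\dots,b_l$ of $H$, with dual basis $b_i^*$ of $\mathcal H$. Let $A'$ be the exterior algebra on generators $\eta_1,\dots,\eta_l$ of weight $1$ and degree $0$, acting on $\ext G$ through $\eta_i\mapsto\phi(b_i)$. The element
$$
d=\sum_ib_i^*\otimes\eta_i+\gamma\otimes\eta_1\cdots\eta_l\ \in\ \End W\otimes A'
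$$
has weight $0$, degree $1$ and square zero. Since $\psi\phi=0$, the $\phi(b_i)$ anticommute with the $\iota_j$. Hence $d$ and $\partial$ anticommute on $W\otimes\ext G\otimes V$. The weight $0$ part is the Koszul bicomplex $\mathcal K$ of [IV1]. Its columns are the complexes $W_p\otimes\mathcal C_\psi(p)$, and its rows are indexed by the degree $q$ in $V$. Just as the columns are exact outside $\Var(I_\chi)$, the rows are exact outside $\Var(I_\lambda)$.

Let $Q\subset\mathcal K$ be the sum of the rows $q\le-2$ and of their images under $\partial$. It is stable under $d$ and $\partial$ and does not depend on $\lambda$. We write $T_\lambda$ for the total complex of $\mathcal K/Q$, and $L_\lambda$ for its subcomplex formed by the rows $q\ge0$. The terms of $T_\lambda$ vanish unless $q\ge-1$ and $p\ge-m$. The terms of $L_\lambda$ are finite free modules, and vanish unless $p\ge q\ge0$.

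\begin{proposition}\label{sequence}
There is a long exact sequence
$$
\cdots\to H^{i-1}(L_\lambda)\to H^{i-1}(T_\lambda)\to\tilde H^i\to H^i(L_\lambda)\to\cdots.
$$
\end{proposition}

\begin{proof}
Compare [IV1], Proposition 6.8. An orientation of $G$ identifies $\ext^aG$ with $\ext^{n-a}\mathcal G$. Up to signs depending on $a$, it turns $\iota_j$ into the multiplication by $\psi_j\in\mathcal G$, and the multiplication by $\phi(b_i)$ into the contraction with $b_i\circ\lambda$. The $\psi_j$ generate the image of $\chi$. Therefore
$$
\Coker\big(\ext^{p+m+1}G\otimes F^*\to\ext^{p+m}G\big)\iso\ext^{r-p}M.
$$
So $T_\lambda/L_\lambda$, which is the row $q=-1$ of $\mathcal K/Q$, is $\mathcal C_{\bar\lambda}(t)$ with degrees lowered by one.
\end{proof}

The following theorem is the key to section 5.

\begin{theorem}\label{invariance}
Let $\lambda,\lambda':\mathcal G\to\mathcal H$ satisfy $\lambda\chi=\lambda'\chi=0$ and $[\lambda]=[\lambda']$. Then $T_\lambda\iso T_{\lambda'}$ as complexes filtered by columns.
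\end{theorem}

\begin{proof}
The difference $\phi'-\phi$ of the dual maps has values in $Z$. It is therefore a finite sum of maps which send one basis element $b_i$ to an element $z$ as in Proposition \ref{homotopy}, and the other basis elements to zero. We may assume that it is a single such map. Let $\sigma$ be the corresponding homotopy.

Write $d=d_0+\eta_id_1$ in $\End W\otimes A'$, where $d_0$ and $d_1$ do not involve $\eta_i$. Then $d_1$ has weight $-1$ and degree $1$, so it is even. Applying the antiderivation $\partial/\partial\eta_i$ to $d^2=0$ gives $d_1d=dd_1$.

Now view all these elements as operators on $W\otimes\ext G\otimes V$. The horizontal differential belonging to $\lambda'$ is $d'=d+zd_1$. The operators $d$ and $d_1$ are built from $\End W$ and from multiplications by elements of $\Ker\psi$. Hence both commute with $\sigma$, and $d_1$ commutes with $\partial$. Set
$$
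\Phi=1-\sigma d_1.
$$
This operator has weight $0$ and degree $0$. Since $\sigma^2=0$, its inverse is $1+\sigma d_1$. By Proposition \ref{homotopy},
$$
(\partial+d')\Phi-\Phi(\partial+d)=zd_1-(\partial\sigma-\sigma\partial)d_1-z\sigma d_1^2=0.
$$
Finally $\sigma d_1$ raises $p$ and lowers $q$ by one. So it maps $Q$ into the rows $q\le-2$. Thus $\Phi$ and $\Phi^{-1}$ preserve $Q$ and the filtration by columns.
\end{proof}

\section{Grade Sensitivity}

The column $p$ of $\mathcal K/Q$ is the tensor product of $W_p$ with
$$
0\to\ext^{r-p}M\to\ext^pG\to\ext^{p-1}G\otimes F\to\cdots\to S_p(F)\to0.
$$
The homology of this complex depends only on $\chi$. It is
$$
Y_p^q=H^q(\mathcal C_\psi(p))\quad\text{for } q\ge-1,\qquad Y^q_p=0\quad\text{for } q<-1.
$$
Let $\tau$ be the least $i$ for which $\tilde H^i$ is not supported in $\Var(I_\chi)$, with $\tau=\infty$ if there is no such $i$. Put
$$
c(\lambda)=\max\big(h,\min(g,\tau)\big).
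$$

\begin{theorem}\label{homology}
Let $\chi$, $\lambda$ and $t$ be arbitrary. For all $i<c(\lambda)$, and in particular for all $i<h$, the following hold.
\begin{enumerate}
\item[\rm(a)] If $[\lambda']=[\lambda]$ and $i<c(\lambda')$, then $\tilde H^i(\lambda')\iso\tilde H^i(\lambda)$.
\item[\rm(b)] If $[\lambda]=0$, then
$$
\tilde H^i\iso\bigoplus_{p\in\Pi}W_p\otimes Y_p^{\,i-1-e(p)}.
$$
\item[\rm(c)] In general, $\tilde H^i$ is the limit, in total degree $i-1$, of a spectral sequence with $E_1^{e(p),q}=W_p\otimes Y_p^q$ whose first differential is induced by $d$.
\end{enumerate}
The spectral sequences in {\rm(c)} degenerate at $E_1$ for all $t$ if and only if $[\lambda]=0$. Moreover $\tau\ge h$.
\end{theorem}

\begin{proof}
Outside $\Var(I_\lambda)$ the rows of $L_\lambda$ are exact. So $H^i(L_\lambda)=0$ for $i<h$ by Proposition \ref{acyclic}. Outside $\Var(I_\chi)$ the columns of $T_\lambda$ are exact, and Proposition \ref{sequence} identifies $\tilde H^i$ with $H^i(L_\lambda)$ there. This shows that $\tau\ge h$. By Proposition \ref{acyclic} it also shows that $H^i(L_\lambda)=0$ for $i<\min(g,\tau)$. Altogether
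$$
\tilde H^i\iso H^{i-1}(T_\lambda)\qquad\text{for } i<c(\lambda).
$$
Now (a) follows from Theorem \ref{invariance}, and (c) is the spectral sequence of the filtration by columns.

If $[\lambda]=0$, then $T_\lambda\iso T_0$ as filtered complexes. For the zero map one has $d=0$, so $T_0$ is the direct sum of its columns. This proves (b) and the degeneration. Conversely, take $t=\rho-1$. Then $W_0=H$ and $W_1=R$, and the differential $E_1^{0,0}\to E_1^{1,0}$ is the map $H\otimes R/I_\chi\to\BR(\chi)$ induced by $[\lambda]$, up to sign.
\end{proof}

\begin{corollary}\label{maximal}
Suppose that $g\ge r+1$. Then for every $\lambda$ and all $i<\min(\tau,r+1)$,
$$
\tilde H^i\iso\begin{cases}
W_p\otimes\ext^{r-p}M&\text{if } i=e(p),\ p\in\Pi,\ p<0,\\
W_p\otimes S_p(C)&\text{if } i=e(p)+p+1,\ p\in\Pi,\ p\ge0,\\
0&\text{otherwise.}
\end{cases}
$$
If $\tau<\infty$, the formula fails for $i=\tau$.
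\end{corollary}

\begin{proof}
We have $[\lambda]=0$ and $i<c(\lambda)$. For $p<0$ the column $p$ consists of $W_p\otimes\ext^{r-p}M$ alone. For $p\ge0$ only modules $Y^q_p$ with $q<r$ occur in Theorem \ref{homology},(b). By Proposition \ref{columns} they vanish unless $q=p$. All modules on the right are supported in $\Var(I_\chi)$, which gives the last assertion.
\end{proof}

For $0\le i<h$, the four positions $t\le\rho/2$, $\rho/2<t\le\rho$, $\rho<t<r$ and $r\le t$ give the four cases of [IV1], Theorem 6.10.

When $[\lambda]\ne0$, one step of the spectral sequence is often enough. For $g\ge r$ the next result is essentially contained in [IV2], section 2.

\begin{corollary}
Suppose that $g\ge r-1$ and $i<\min(c(\lambda),r+1)$. Then for every $\lambda$ the module $\tilde H^i$ has a finite filtration with quotients $E_2^{a,i-1-a}$, $a\in\mathbb Z$.
\end{corollary}

\begin{proof}
A nonzero differential on a page $E_j$, $j\ge2$, starts at a position with $q\ge0$, and hence $p\ge q\ge0$. It ends at a position with $p'-q'\ge3$ and $e(p')\ge2$. By Proposition \ref{columns} its target vanishes unless $p'>r+1$ and $q'\ge g$. In that case the target has total degree at least $g+2>r$, and the differential does not affect the total degree $i-1$.
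\end{proof}

\begin{remarks}
(a) The class cannot be dispensed with. Let $2\le g\le\rho+1$, and let $\chi$ be the banded matrix in the proof of Theorem \ref{pairs} below. It has at least $l$ zero rows. Thus there is a surjective $\lambda$, for which all $\mathcal C_{\bar\lambda}(t)$ are exact. On the other hand, Proposition \ref{general} with $N=Z$ and $J=I_\chi$ gives a map $\lambda'$ with $[\lambda']=0$ and $\grade I_{\lambda'}\ge g$. For $t\le\rho$, the module $\tilde H^1(\lambda')$ has the nonzero summand $W_0\otimes R/I_\chi$.

(b) For $\lambda$ in general position, Corollary \ref{maximal} gives the entire homology. Suppose that $g\ge r+1$, $l\le r$, $t\ge0$, and $\grade I_u(\lambda)\ge r-u+1$ for $1\le u\le l$. Such maps exist by Proposition \ref{general}. Outside $\Var(I_\chi)$ the module $M$ is locally free of rank $r$. For a free module these grade conditions make $\mathcal C_{\bar\lambda}(t)$ acyclic ([E], Theorem A2.10; [IV1], Theorem 5.2). So the formula holds in every degree but the last. The last homology is $S_t(C')$, or $R/I_\lambda$ if $t=0$.
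\end{remarks}

\section{Short Complexes of Free Modules}

We turn to the first question of the introduction. For a complex $K=(H\overset\phi\to G\overset\psi\to F)$ of locally free modules, consider $D(H)\otimes\ext G\otimes S(F)$, where $D$ denotes divided powers. Equip it with the antiderivation given by $x^{(a)}\mapsto x^{(a-1)}\phi(x)$ for $x\in H$, by $y\mapsto\psi(y)$ for $y\in G$, and by zero on $F$. It is the direct sum of the complexes
$$
\Lambda^pK=\bigoplus_{a+b+c=p}D_a(H)\otimes\ext^bG\otimes S_c(F),
$$
where the displayed summand has degree $c-a$. Thus $\Lambda^pK$ lives in the degrees $-p,\dots,p$, and $H^p(\Lambda^pK)=S_p(C)$ for $p\ge1$. The construction is functorial, and $\bigoplus_p\Lambda^p$ takes direct sums to tensor products. We also apply it to $K^*=(\mathcal F\to\mathcal G\to\mathcal H)$.

\begin{proposition}\label{monad}
Let $\rho\ge0$ and $I=I_\chi I_\lambda$. Let $N$ be an $R$-module, not necessarily finite, whose local cohomology $H^i_I(N)$ vanishes for $i<s$.
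\begin{enumerate}
\item[\rm(a)] If $p=\lfloor\rho/2\rfloor+1$ and $s>2p$, then $S_p(C)\otimes N=0$.
\item[\rm(b)] If $\rho=2k>0$, $N=R$ and $s\ge\rho+2$, then $\Lambda^kK$ and $\Lambda^kK^*$ are homotopy equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
On $U=\Spec R\setminus\Var(I)$ the middle homology of $K$ is a vector bundle $\mathcal E$ of rank $\rho$ with trivial determinant, and that of $K^*$ is $\mathcal E^*$. Over $U$ there are maps of complexes
$$
K\longleftarrow(H\to\Ker\psi\to0)\longrightarrow(0\to\mathcal E\to0).
$$
Locally $K$ is the direct sum of $\mathcal E$ and of the trivial complexes $H=H$ and $F=F$. For $j>0$, the functor $\Lambda^j$ takes the latter two to split exact strands of Koszul complexes or of their duals. So both maps induce local homotopy equivalences on $\Lambda^p$. It follows that
$$
\mathrm R\Gamma(U,\Lambda^pK\otimes N)\simeq\mathrm R\Gamma(U,\ext^p\mathcal E\otimes N).
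$$
The complex $\mathrm R\Gamma_I(\Lambda^pK\otimes N)$ has no cohomology in degrees less than $s-p$. Hence the natural map
\begin{equation}\label{compare}
H^i(\Lambda^pK\otimes N)\to H^i(U,\ext^p\mathcal E\otimes N)
\end{equation}
is injective for $i<s-p$ and bijective for $i<s-p-1$. The same holds for $K^*$ and $\mathcal E^*$.

(a) By (\ref{compare}), $S_p(C)\otimes N$ embeds into $H^p(U,\ext^p\mathcal E\otimes N)$. This module is zero if $p>\rho$. Otherwise put $p'=\rho-p$, so that $p'<p$ and $\ext^p\mathcal E\iso\ext^{p'}\mathcal E^*$. Since $\rho+1\le2p<s$, we have $p<s-p'-1$. Therefore
$$
H^p(U,\ext^{p'}\mathcal E^*\otimes N)\iso H^p(\Lambda^{p'}K^*\otimes N)=0.
$$

(b) The map (\ref{compare}) is bijective for $p=k$ and $i\le k$. So $\Lambda^kK$ is quasi-isomorphic to the truncation of $\mathrm R\Gamma(U,\ext^k\mathcal E)$ to the degrees at most $k$. The same is true of $\Lambda^kK^*$, because $\ext^k\mathcal E\iso\ext^k\mathcal E^*$. Both are bounded complexes of free modules, and the assertion follows.
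\end{proof}

We shall use that every noetherian local ring $(R,P)$ has a big Cohen--Macaulay module. This is a module $N\ne PN$ on which some system of parameters is a regular sequence. Its existence is due to Hochster [H] in equal characteristic and to Andr\'e [A] in general. Such a module has $H^i_P(N)=0$ for $i<\dim R$.

\begin{theorem}\label{height}
Let $\rho\ge0$, and let $P$ be a minimal prime of $I_\chi I_\lambda$. Then either $\height P\le\rho+1$, or else $\rho$ is even, $\height P=\rho+2$, and $P$ contains both $I_\chi$ and $I_\lambda$.
\end{theorem}

\begin{proof}
Localize at $P$. If $I_\lambda\not\subset P$, then $\chi$ maps into the free direct summand $\Ker\lambda$ of rank $m+\rho$. So $\height P\le\rho+1$ by [EN]. The case $I_\chi\not\subset P$ is dual. Suppose that $P$ contains both ideals, and let $N$ be a big Cohen--Macaulay module. Since $C\ne0$, each $S_p(C)\otimes N$ maps onto $N/PN\ne0$. Proposition \ref{monad},(a) yields $\dim R\le2\lfloor\rho/2\rfloor+2$.
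\end{proof}

\begin{theorem}\label{pairs}
Let $\delta$ be either grade or height, and let $g,h\ge0$ be integers. There is a complex $R^m\overset\chi\to R^n\overset\lambda\to R^l$ with $\delta(I_\chi)=g$ and $\delta(I_\lambda)=h$ if and only if the following three conditions hold:
\begin{enumerate}
\item[\rm(1)] $R$ has a proper ideal $J$ with $\delta(J)\ge\max(g,h)$;
\item[\rm(2)] $g\le n-m+1$ and $h\le n-l+1$;
\item[\rm(3)] {\rm(i)} $\min(g,h)\le\max(0,\rho+1)$, or {\rm(ii)} $\rho\ge0$ is even and $g=h=\rho+2$.
\end{enumerate}
Moreover, for any given $\chi$ with $\delta(I_\chi)=g$, every $h$ with $0\le h\le\min(g,\rho+1)$ is attained by a suitable $\lambda$.
\end{theorem}

\begin{proof}
Condition (1) is clearly necessary, and (2) is necessary by [EN]. Suppose that (i) fails. Then both maps have maximal rank at the minimal primes of $R$, so $\rho\ge0$. A minimal prime of $I_\chi I_\lambda$ has height at least $\min(g,h)\ge\rho+2$. Theorem \ref{height} now gives (ii).

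Next we prove the last assertion. For $h=0$ take $\lambda=0$. Otherwise choose an ideal $\mathfrak a\subset I_\chi$ with $\delta(\mathfrak a)=h$. Outside $\Var(\mathfrak a)$ the module $\mathfrak a\Ker\psi$ is locally a direct summand of $G$ of rank $r$. Proposition \ref{general} gives a map $\phi:H\to\mathfrak a\Ker\psi$ with $\delta(I_\phi)\ge\min(h,\rho+1)=h$. Equality holds because $I_\phi\subset\mathfrak a$. Take $\lambda=\phi^*$.

Now assume (1), (2) and (3). Dualizing if necessary, we may suppose that $g\ge h$. Choose $x_1,\dots,x_g\in J$ with $\delta(x_1,\dots,x_g)=g$. In case (i), identify $R^m$ and $R^n$ with the polynomials in $X$ of degree less than $m$ and $n$. Let $\chi$ be the multiplication by $x_1+x_2X+\dots+x_gX^{g-1}$, or $\chi=0$ if $g=0$. This is possible by (2). Over a field, the multiplication by a nonzero polynomial is injective. So $\Rad I_\chi=\Rad(x_1,\dots,x_g)$, and the previous paragraph provides $\lambda$.

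In case (ii), take the complex $R\to R^g\to R$ given by the column $(x_1,\dots,x_g)^T$ and the row $(x_2,-x_1,\dots,x_g,-x_{g-1})$. Add the trivial complexes $R^{m-1}\to R^{m-1}\to0$ and $0\to R^{l-1}\to R^{l-1}$.
\end{proof}

From here on $g$ and $h$ are again the grades. The next theorem describes the exceptional case. For $\rho=0$ and $l=1$, the equality in (b) is part of the Hilbert--Burch theorem.

\begin{theorem}\label{HB}
Let $\rho\ge0$.
\begin{enumerate}
\item[\rm(a)] If $0\le j<l$ and $g\ge\rho+2+j$, then $I_{l-j}(\lambda)\subset I_\chi$.
\item[\rm(b)] If $g,h\ge\rho+2$, then $I_\chi=I_\lambda$.
\item[\rm(c)] If $g,h\ge\rho+2$ and $\rho=2k>0$, then $S_k(C)\iso S_k(C')$. For every $j$, the $j$th Fitting ideals of $C$ and $C'$ have the same integral closure.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $u=l-j$. A product $x=\phi(b_{i_1})\wedge\dots\wedge\phi(b_{i_u})$ is a cycle of degree $0$ in $\mathcal C_\psi(u)$. Since $g+u-r-1\ge1$, Proposition \ref{columns} shows that it is a boundary. Thus
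$$
x\in\iota_1\cdots\iota_m(\ext^{u+m}G)\subset I_\chi\ext^uG.
$$
The coordinates of these products are the $u$-minors of $\lambda$.

(b) Apply (a), with $j=0$, to the complex and to its dual.

(c) The isomorphism is obtained by taking $H^k$ in Proposition \ref{monad},(b). Let $R\to\mathcal O$ be a homomorphism to a discrete valuation ring. Decompose $C\otimes\mathcal O$ into cyclic modules, and let $\mu_a$ be the number of summands of length at least $a$, where $1\le a\le\infty$. The corresponding number for $S_k(C\otimes\mathcal O)$ is $\binom{\mu_a+k-1}{k}$, and this determines $\mu_a$. Hence $C\otimes\mathcal O\iso C'\otimes\mathcal O$. Two ideals of a noetherian ring whose extensions to all such $\mathcal O$ agree have the same integral closure ([HS], section 6.8).
\end{proof}

\begin{corollary}
Let $R$ be local, and require the entries of $\chi$ and $\lambda$ to lie in the maximal ideal. Then the possible pairs of grades are those of Theorem \ref{pairs}, except that {\rm(ii)} occurs only if $\rho=0$ or $m=l$.
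\end{corollary}

\begin{proof}
In case (ii) with $\rho>0$, compare the numbers of generators of $S_k(C)$ and $S_k(C')$ to get $m=l$. (This is also in [IV1], Theorem 6.1.) The complexes constructed for (i) have their entries in $J$.

It remains to give examples for (ii). If $\rho=0$, we may assume $m\ge l$. Take a regular sequence $x_1,x_2$ and the direct sum of the minimal resolutions of $R/(x_1,x_2)^{a_i}$, where $a_1+\dots+a_l=m$ and $a_i\ge1$. If $\rho=2k$ and $m=l$, we use the monads of [OS] and [F]. Let $x,y\in R[X]$ have degree $k$, with coefficients which together form a regular sequence. For $\deg a<m$ put $\chi(a)=(ya,-xa)$. For $\deg u,\deg v<m+k$ let $\lambda(u,v)$ consist of the coefficients of $X^k,\dots,X^{k+m-1}$ in $xu+yv$. Both maps have maximal rank over every residue field in which $x$ or $y$ is nonzero.
\end{proof}

\begin{remark}
For $\rho=2$, Theorem \ref{HB} says that $C\iso C'$. This fails for every even $\rho=2k\ge4$. Let $R$ be a power series ring in $x_0,\dots,x_k,y_0,\dots,y_k$ over a field, and set
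$$
\Theta(x)=\begin{pmatrix}x_0&x_1&\cdots&x_k&0\\0&x_0&\cdots&x_{k-1}&x_k\end{pmatrix},\quad
\Theta'(x)=\begin{pmatrix}x_k&x_{k-1}&\cdots&x_0&0\\0&x_k&\cdots&x_1&x_0+x_k\end{pmatrix}.
$$
(Matrices of this kind define the special instanton bundles of [ST].) Both have rank $2$ wherever $x\ne0$, and $\Theta(x)\Theta'(y)^T$ is symmetric in $x$ and $y$. So $\psi=(\Theta(x),\Theta(y))$ and $\lambda=(\Theta'(y),-\Theta'(x))$ give a complex with $g=h=2k+2$.

The element $x_0+x_k$ annihilates a minimal generator of $C'$. Suppose that it annihilates an element of $C$ with constant part $(\alpha,\alpha')$. Comparing linear terms, we find scalars $a_0,\dots,a_{k+1}$ with
$$
\sum_{i=0}^k a_ix_i=\alpha(x_0+x_k),\qquad\sum_{i=0}^k a_{i+1}x_i=\alpha'(x_0+x_k).
$$
Since $k\ge2$, this gives $\alpha'=a_1=0$ and $\alpha=a_k=0$. Hence $C\not\iso C'$. We do not know whether, for $\rho\ge4$, all Fitting ideals of $C$ and $C'$ are equal before passing to the integral closure.
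\end{remark}

\end{document}
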